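\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathabx}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\To}{\Rightarrow}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\BD}{\mathsf{BD_2}}
\newcommand{\GSc}{\mathsf{GSc}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tP}{\tilde{\Pi}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\st}[3]{\langle #1;#2;#3\rangle}
\def\phi{\varphi}

\begin{document}

\title{Universal Proof Theory: An Exact Criterion for Semi-analytic Calculi
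and Uniform Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai and Jalali showed that a (modal) substructural logic with a
terminating semi-analytic calculus has the Uniform Interpolation Property
(UIP). We weaken the hypothesis of this theorem and strengthen its conclusion
until the two are equivalent. In place of termination, we only ask that every
provable sequent have some proof in which each formula is processed to a depth
that depends on that formula alone, and we allow analytic cuts. A logic has
such a \emph{rank-bounded} calculus if and only if it is finitely axiomatizable
and has \emph{uniform localization}, a property strictly stronger than UIP. A
parallel criterion describes the logics with an arbitrary semi-analytic
calculus. For superintuitionistic logics we replace the known bound ``at most
seven'' by exact answers: seven have a single-conclusion semi-analytic
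calculus, five have a rank-bounded one, and only classical logic has a
terminating one. We also show that an extension of $\mathsf{S4}$ with a
rank-bounded semi-analytic calculus is locally tabular. In particular,
$\mathsf{Grz}$ has UIP but no terminating semi-analytic calculus.\\

\noindent\textbf{keywords:} Uniform interpolation, Semi-analytic rules,
Analytic cut, Substructural logics, Superintuitionistic logics
\end{abstract}

\newpage \tableofcontents \newpage

\section{Introduction}

The existence problem of universal proof theory asks which logics admit a proof
system of a prescribed shape. The usual method is to show that every logic with
such a system has some property that does not mention proofs, and then to
exhibit logics without the property. A test of this kind can only rule logics
out, and it leaves open the status of every logic that passes it. This paper
provides tests that are exact.

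\subsection*{Semi-analytic Rules and Interpolation}

Pitts \cite{Pitts} derived the Uniform Interpolation Property (UIP) of $\IPC$
from Dyckhoff's terminating calculus \cite{Dyck}. Iemhoff
\cite{Iemhoff1,Iemhoff} extended the argument to calculi whose rules are
constrained only in their form. Akbar Tabatabai and Jalali then introduced the
\emph{semi-analytic} calculi and proved two theorems about a logic $L$ that
extends $\mathsf{FL_e}$, in the single-conclusion case, or $\mathsf{CFL_e}$, in
the multi-conclusion case. If $L$ has a semi-analytic calculus, it has the
Craig Interpolation Property (CIP) \cite{Craig}. If the calculus is
terminating, $L$ has UIP \cite[Theorem 4.3]{UIP}. Consequently, at most seven
superintuitionistic logics have such calculi, and $\mathsf{K4}$ and
$\mathsf{S4}$ have no terminating one. The recent survey \cite{Survey} presents
these two implications. To our knowledge no converse has been proved, and the
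treatment of analytic cut is posed as a problem in \cite{UIP}.

\subsection*{Our Contribution}

Our main result, Theorem \ref{main}, improves \cite[Theorem 4.3]{UIP} in three
ways. First, termination is weakened to \emph{rank-boundedness}, which
restricts only one proof of each provable sequent, and analytic cuts are
allowed. Second, UIP is strengthened to \emph{uniform localization}: formulas
can be translated one at a time, without new atoms, so that provability in the
logic becomes provability in a fixed base calculus. Third, the converse holds:
every finitely axiomatizable logic with uniform localization has a rank-bounded
semi-analytic calculus.

The first two improvements are strict. The logic $\LC$ has a rank-bounded
semi-analytic calculus but no terminating one, and $\IPC$ has UIP but not
uniform localization. These facts belong to a complete classification of the
superintuitionistic logics (Theorem \ref{classification}). It refutes the
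literal converse of \cite[Theorem 4.3]{UIP}, and it shows that $\CPC$ is the
only superintuitionistic logic to which that theorem applies. Throughout,
``semi-analytic'' has the meaning of \cite{UIP}. It does not include the
context-sharing rules of \cite{Dyck,Notes}; see Remark \ref{contraction}.

Several ideas used here have precedents. Transferring interpolation along a
reduction that treats the two sides of an implication separately is the method
of Kracht's splitting reduction functions \cite{Kracht}. Embeddings into a base
logic through restricted axiom instances are studied by Ciabattoni, Lang and
Ramanayake \cite{CLR}, and the passage between rules and axioms is familiar
from \cite{CGT}. Our treatment of $\LC$ and $\CPC$ borrows the decomposition
rules and order graphs of Avron and Konikowska \cite{AK}. We quote, and do not
reprove, UIP for the base calculi.

\section{Preliminaries}

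We use the notation of \cite{UIP}, and refer to \cite{Ono} and \cite{Chagrov}
for standard facts. The languages are
$\mathcal L_p=\{\wedge,\vee,*,\to,\top,\bot,1,0\}$ and
$\mathcal L_\Box=\mathcal L_p\cup\{\Box\}$. We put $\neg A=A\to0$ and
$A+B=\neg(\neg A*\neg B)$, and write $\V(A)$ for the set of atoms of $A$.
Sequents are pairs of finite multisets, and
$I(\Gamma\To\Delta)=\bigast\Gamma\to\bigplus\Delta$. Empty $\bigast$,
$\bigplus$, $\bigwedge$, $\bigvee$ are $1$, $0$, $\top$, $\bot$, respectively.
Letters with a tilde are context variables.

\subsection{Logics and Base Calculi}

The cut-free calculus $\mathbf{CFL_e}$ has the axioms $p\To p$, $\ \To1$,
$\ 0\To$, $\ \tG\To\top,\tD$ and $\tG,\bot\To\tD$, the rules $(1w)$ and $(0w)$
adding $1$ on the left and $0$ on the right, the additive rules for
$\wedge,\vee$, and the multiplicative rules for $*,\to$. Its single-conclusion
version is $\mathbf{FL_e}$. Adding weakening to the latter gives
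$\mathbf{FL_{ew}}$, and adding contraction as well gives a calculus
$\mathbf{FL_{ewc}}$ for $\IPC$. The modal rules are
\[
\frac{\tG\To p}{\Box\tG\To\Box p}\,(K)\qquad\qquad
\frac{\tG,p\To}{\Box\tG,\Box p\To}\,(D).
\]
A \emph{base calculus} $\B$ is $\mathbf{FL_e}$ or $\mathbf{CFL_e}$, over either
language, possibly extended over $\mathcal L_\Box$ by $(K)$ or by $(K)$ and
$(D)$. Cut is admissible in $\B$ (see \cite[Section 2.2]{UIP}). When $\B$ is
single-conclusion, so are all sequents and calculi considered with it.

A \emph{logic} is a set $L$ of formulas closed under substitution, modus ponens
and adjunction. A sequent $S$ is \emph{valid} in $L$, written $L\vdash S$, if
$I(S)\in L$. A \emph{calculus for} $L$ proves exactly the valid sequents. We
call $L$ a \emph{$\B$-logic} if the axioms of $\B$ are valid and its rules
preserve validity. For an extension of $\mathsf{FL_e}$ (resp.\
$\mathsf{CFL_e}$), only the modal rules have to be checked
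\cite[Lemma 2.7]{UIP}. In a $\B$-logic, cut preserves validity. Also, the
propositional connectives respect equivalence, and so does $\Box$ if $(K)$ is
in $\B$.

A $\B$-logic is \emph{finitely axiomatizable over} $\B$ if it is generated from
a finite set by substitution, modus ponens, adjunction and, when $(K)$ is in
$\B$, necessitation. The least $\B$-logic is finitely axiomatizable: take the
usual Hilbert system \cite{Ono}, with $\Box(p\to q)\to(\Box p\to\Box q)$ for
$(K)$ and $\neg\Box0$ for $(D)$. Any larger set of axioms again generates a
$\B$-logic.

\subsection{Interpolation and Superintuitionistic Logics}

A logic $L$ has \emph{UIP} if for every $A$ and $p$ there are formulas
$\exists pA$ and $\forall pA$, with atoms in $\V(A)\setminus\{p\}$, such that
$A\To\exists pA$ and $\forall pA\To A$ are valid and, for every $p$-free $C$,
\[
L\vdash A\To C\text{ implies }L\vdash\exists pA\To C,\qquad
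L\vdash C\To A\text{ implies }L\vdash C\To\forall pA .
\]

\begin{thm}[\cite{Aliz,UIP}]\label{base}
The logic of every base calculus has UIP.
\end{thm}

This is proved in \cite{Aliz} over $\mathcal L_p$, and in
\cite[Corollary 4.4]{UIP} in the presence of $(K)$. Over $\mathcal L_\Box$
without modal rules, boxed formulas behave as atoms. In that case apply the
propositional result to eliminate $p$ and all maximal boxed subformulas of $A$
that contain $p$.

A logic over $\mathcal L_p$ is \emph{superintuitionistic} if it lies between
$\IPC$ and $\CPC$. In these logics $*,1,0$ are equivalent to
$\wedge,\top,\bot$. By Maksimova's theorem \cite{Maksimova}, exactly seven of
them have CIP:
\[
\IPC,\quad\KC,\quad\LC,\quad\BD,\quad\GSc,\quad\Sm,\quad\CPC .
\]
All seven are finitely axiomatizable. Here $\KC=\IPC+(\neg p\vee\neg\neg p)$,
and $\LC$ is the logic of the G\"odel chain $[0,1]$. A \emph{fork} is a finite
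Kripke frame consisting of a root below a non-empty set of maximal points, its
\emph{leaves}. The logics $\BD$, $\GSc$ and $\Sm$ are those of the forks with
any number of leaves, at most two leaves, and one leaf. Thus $\Sm$ is the logic
of the chain $\{0,\frac12,1\}$. It contains every superintuitionistic logic
other than $\CPC$. A logic is \emph{locally tabular} if it has finitely many
inequivalent formulas over each finite set of atoms. The logics $\IPC$, $\KC$
and $\mathsf{Grz}$ are not locally tabular \cite{Chagrov}.

\section{Semi-analytic Calculi and Rank-boundedness}

We recall the calculi of \cite{UIP}, and then define the two new notions.

\begin{dfn}\label{semi}
A \emph{focused axiom} has one of the forms
\[
\mu\To\mu,\qquad\To\bar\mu,\qquad\bar\mu\To,\qquad
\tG,\bar\mu\To\tD,\qquad\tG\To\bar\mu,\tD,
\]
where all members of $\bar\mu$ have the same atoms. In the single-conclusion
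case there is at most one formula on the right, and the last form has no $\tD$.

A \emph{semi-analytic rule} has one \emph{main} formula $\mu$, on the left or
on the right. Its premises are divided into possibly empty \emph{groups}. Each
group has its own context variables, and the conclusion consists of $\mu$ and
the contexts of all groups. A premise of the $j$-th \emph{side group} has the
form $\tP_j,\bar\phi\To\bar\psi,\tL_j$. In the single-conclusion case $\tL_j$
is absent and $|\bar\psi|\le1$, and a left rule may also have one
\emph{carrying group}, with premises of the form $\tG,\bar\phi\To\tD$. The
members of $\bar\phi,\bar\psi$ are the \emph{active} formulas, and
$\bar\phi\To\bar\psi$ is the \emph{active part} of the premise. Every atom of
an active formula must occur in $\mu$.

A \emph{$\B$-calculus} is a finite set of focused axioms and semi-analytic
rules, together with the modal rules of $\B$. A calculus is
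\emph{semi-analytic} if it is a $\B$-calculus for some base calculus $\B$.
\end{dfn}

In \cite{UIP} a left rule may have several carrying groups. Only one of them
can receive a non-empty succedent, so such a rule has the same instances as
finitely many rules of our form.

A calculus is \emph{terminating} \cite[Definition 3.10]{UIP} if, in some
well-founded order on sequents, premises are below conclusions, proper
subsequents of a sequent are below it, and every non-empty $\Gamma\To\Delta$ is
below $\Box\Gamma\To\Box\Delta$. An \emph{analytic cut} is an inference
\[
\frac{\Gamma\To C,\Delta\qquad\Sigma,C\To\Lambda}{\Gamma,\Sigma\To\Delta,\Lambda}
\]
with a marked formula occurrence in the conclusion that has $C$ as a
subformula.

\begin{dfn}\label{rank}
Each formula occurrence in a premise of an inference \emph{comes from} an
occurrence in the conclusion. A context formula comes from its copy, an active
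formula from the main formula, and a cut formula from the marked formula. In
$(K)$ and $(D)$, the formula $A$ comes from $\Box A$. The marked formula of a
cut, the displayed formulas of an axiom, and all formulas in the conclusion of
$(K)$ or $(D)$ count as main.

The \emph{rank} of an occurrence in a proof is the largest rank of the
occurrences that come from it ($0$ if there are none), increased by one if the
occurrence is main. A calculus is \emph{rank-bounded} if there is a function
$b$ from formulas to $\mathbb N$ such that every provable sequent has a proof
in which each occurrence of a formula $A$ in the endsequent has rank at most
$b(A)$.
\end{dfn}

A \emph{signed} formula is a formula together with a side, left or right. Its
\emph{successors} in a semi-analytic calculus are the signed active formulas of
the rule instances in which it is main. If $(K)$ is present, $A$ is also a
successor of $\Box A$, on the same side. The \emph{descendants} of a signed
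formula are obtained by taking successors one or more times. They contain no
new atoms, and the descendant relation is preserved by substitution.

\begin{lem}\label{termination}
In a terminating semi-analytic calculus the descendant relation is
well-founded, and the calculus is rank-bounded.
\end{lem}
\begin{proof}
Identify a signed formula with the sequent consisting of that formula alone. If
all contexts of a rule instance are made empty, the conclusion is the main
formula, and each active formula is a subsequent of a premise. Hence successors
are strictly lower in the termination order; for $\Box A$ use the last clause
of termination. The main formula determines the instantiation of all atoms of a
rule, so a signed formula has finitely many successors. By K\"onig's lemma, the
chains of successors starting from it have bounded length. This bounds its rank
in every proof.
\end{proof}

\begin{dfn}\label{loc}
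Let $L$ be a $\B$-logic. A \emph{localization} of a sequent is obtained by
replacing each occurrence $A$ in the antecedent by some $A^-$, and each
occurrence $A$ in the succedent by some $A^+$, where
\[
\V(A^\pm)\subseteq\V(A),\qquad L\vdash A\To A^-,\qquad L\vdash A^+\To A .
\]
The logic $L$ has \emph{localization} over $\B$ if every non-empty valid
sequent has a localization provable in $\B$. It has \emph{uniform localization}
over $\B$ if one pair of maps $A\mapsto A^-$, $A\mapsto A^+$ works for all such
sequents.
\end{dfn}

\section{Main Theorem and Its Applications}

\begin{thm}[Main Theorem]\label{main}
Let $\B$ be a base calculus and $L$ a $\B$-logic.
\begin{enumerate}
\item[(I)] The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ has a rank-bounded $\B$-calculus;
\item[(b)] $L$ has a rank-bounded calculus consisting of a $\B$-calculus and
analytic cut;
\item[(c)] $L$ is finitely axiomatizable over $\B$ and has uniform localization
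over $\B$.
\end{enumerate}
\item[(II)] The three conditions remain equivalent when the words
``rank-bounded'' and ``uniform'' are deleted.
\item[(III)] Uniform localization over $\B$ implies UIP.
\end{enumerate}
\end{thm}

If an extension of $\mathsf{FL_e}$ (resp.\ $\mathsf{CFL_e}$) has a
single-conclusion (resp.\ multi-conclusion) semi-analytic calculus, then it is
a $\B$-logic for the base calculus with the same modal rules. So Lemma
\ref{termination} and Theorem \ref{main} contain \cite[Theorem 4.3]{UIP}. The
stronger invariant also excludes logics that UIP cannot exclude.

\begin{thm}\label{tabular}
Let $L$ be a superintuitionistic logic with uniform localization over
$\mathbf{FL_e}$, or a normal extension of $\mathsf{S4}$ with uniform
localization over some base calculus. Then $L$ is locally tabular.
\end{thm}

\begin{cor}
No normal extension of $\mathsf{S4}$ that fails to be locally tabular has a
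rank-bounded, or a terminating, semi-analytic calculus. This applies to
$\mathsf{Grz}$, although it has UIP \cite{Visser}.
\end{cor}

For superintuitionistic logics the existence problem can be solved completely.

\begin{thm}\label{classification}
Let $L$ be superintuitionistic, and consider single-conclusion calculi.
\begin{enumerate}
\item[(i)] $L$ has a semi-analytic calculus iff it is one of Maksimova's seven
logics.
\item[(ii)] $L$ has a rank-bounded semi-analytic calculus iff it is one of
$\LC$, $\BD$, $\GSc$, $\Sm$, $\CPC$.
\item[(iii)] $L$ has a terminating semi-analytic calculus iff $L=\CPC$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is proved in Section \ref{sec:main}, and the other two
theorems in Section \ref{sec:app}.

\section{Proof of the Main Theorem}\label{sec:main}

The implication from (a) to (b) is clear. To pass from (b) to (c), we record
inside each formula all the ways in which the calculus can process it, up to a
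given rank. To pass from (c) to (a), we build a calculus that can guess a
localization and verify it.

\subsection{Rules as Formulas}

Consider a rule of the shape described in Definition \ref{semi}. Let $T_{js}$
be the active parts of the premises in its $j$-th side group, and $\bar\phi_t$
the active formulas of its $t$-th carrying premise. Put
\[
Q=\bigast_j\bigwedge_s I(T_{js}),\qquad P=\bigvee_t\bigast\bar\phi_t,
\]
with $P=0$ if there is no carrying group. The \emph{body} $F$ of the rule is
$Q\to P$ for a left rule, and $Q$ for a right rule. It depends only on the
premises.

\begin{lem}\label{body}
\begin{enumerate}
\item[(i)] The rule obtained by replacing the main formula $\mu$ with $F$ is
derivable in $\B$.
\item[(ii)] If the rule preserves validity in a $\B$-logic $L$, then
$L\vdash\mu\To F$ for a left rule, and $L\vdash F\To\mu$ for a right rule.
\end{enumerate}
\end{lem}
\begin{proof}
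(i) The $j$-th side group yields $\Pi_j\To\bigwedge_sI(T_{js}),\Lambda_j$. By
$(R*)$ we obtain $Q$ on the right, in the union of these contexts. This settles
right rules. For a left rule, the carrying group yields $\Gamma,P\To\Delta$; if
there is none, we use the axiom $0\To$. Now apply $(L{\to})$.

(ii) Instantiate $\tP_j$ by $\bigwedge_sI(T_{js})$, instantiate $\tD$ by $P$,
and leave the other contexts empty. All premises become provable in $\B$. The
conclusion is therefore valid, which gives $L\vdash Q,\mu\To P$ or
$L\vdash Q\To\mu$.
\end{proof}

\subsection{From Calculi to Localization}

Let $G$ be a calculus for $L$ consisting of a $\B$-calculus and analytic cut.
We first replace it by a system $G'$ that is easier to translate.

A non-empty instance of an axiom without main formulas is an instance of the
axiom obtained by displaying one atom on the appropriate side. So we may assume
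that the only possible axiom without main formulas is the empty sequent. Every
other axiom, except identity, is turned into a rule as follows. One of its main
formulas becomes the main formula of the rule. Each remaining main formula
$\nu$ gives a side group with one premise, whose active part is $\To\nu$ if
$\nu$ is on the left and $\nu\To$ if it is on the right. The contexts of the
axiom, if any, form a group without premises. This rule is semi-analytic,
because the main formulas have the same atoms. It preserves validity by cut,
and together with identity it derives the axiom.

An analytic cut on $C$ with marked formula $A$ is replaced by $(L{\to})$, which
introduces $C\to C$, followed by one of
\[
\frac{\tG,A,C\to C\To\tD}{\tG,A\To\tD},\qquad\qquad
\frac{\tG,C\to C\To A,\tD}{\tG\To A,\tD}.
\]
(The second has no $\tD$ in the single-conclusion case.) We call these
\emph{cut steps}, and regard $A$ as their main formula and $A$, $C\to C$ as
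active.

A \emph{step} is either a cut step or a semi-analytic rule of $G'$ whose atoms,
but not contexts, have been instantiated. Every step preserves validity in $L$,
and every signed formula is main in only finitely many steps. Our replacements
turn a $G$-proof into a $G'$-proof, and an occurrence of rank $d$ into one of
rank at most $2d+1$.

\medskip\noindent\emph{Finite axiomatizability.}
Take the axioms of the least $\B$-logic. Add the implications of Lemma
\ref{body}(ii) for the finitely many rules of $G'$ other than cut steps, and
add $0$ if the empty sequent is valid in $L$. These axioms generate a
$\B$-logic $L_0\subseteq L$. By Lemma \ref{body}(i) and cut, those rules
preserve validity in $L_0$. The cut steps and the modal rules do so as well.
Hence $L=L_0$.

\medskip\noindent\emph{The translation.}
Let $e=1\wedge0$ if the empty sequent is valid in $L$, and $e=1$ otherwise. In
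both cases $e$ is $L$-equivalent to $1$. Put $A^-_0=A^+_0=A$. For a step
$\rho$, let $F_{\rho,d}$ be the body obtained after replacing each left active
formula $C$ by $C^-_d$, replacing each right active formula $C$ by $C^+_d$, and
adding $e$ as a left active formula to every premise. Define
\[
A^-_{d+1}=A^-_d\wedge\bigwedge_\rho F_{\rho,d},\qquad\qquad
A^+_{d+1}=A^+_d\vee\bigvee_\rho F_{\rho,d},
\]
where $\rho$ ranges over the left, respectively right, steps with main formula
$A$. If $A=\Box C$ and $(K)$ is in $\B$, add the conjunct $\Box C^-_d$ to
$A^-_{d+1}$ and the disjunct $\Box C^+_d$ to $A^+_{d+1}$.

By induction on $d$, we have $\V(A^\pm_d)\subseteq\V(A)$, and $A^\pm_d$ is
$L$-equivalent to $A$. Indeed, $F_{\rho,d}$ is then $L$-equivalent to the body
of $\rho$, and Lemma \ref{body}(ii) applies.

\begin{lem}\label{translation}
Consider a $G'$-proof of a non-empty sequent. Assign to each occurrence $A$ in
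the endsequent a number $d$ not smaller than its rank, and replace it by
$A^-_d$ or $A^+_d$ according to its side. The resulting sequent is provable in
$\B$.
\end{lem}
\begin{proof}
We use induction on the proof. For an identity axiom, $A^-_d\To A^+_{d'}$
follows from $A\To A$ by $(L\wedge)$ and $(R\vee)$.

Suppose the last inference is a step $\rho$ whose main formula $A$ has the
number $d+1$. Give the active formulas the number $d$, and let the context
formulas keep their numbers. Each translated premise, with $e$ added to its
antecedent, is provable in $\B$. For a non-empty premise this follows from the
induction hypothesis and $(1w)$, with $(L\wedge)$ if $e=1\wedge0$. If a premise
is empty, then the empty sequent is valid, so $e=1\wedge0$ and $\B\vdash e\To$.
Lemma \ref{body}(i) now gives the translated conclusion with $F_{\rho,d}$ in
place of $A^\pm_{d+1}$. We finish by $(L\wedge)$ or $(R\vee)$.

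If the last inference is $(K)$ or $(D)$, all numbers in the conclusion are
positive. Decrease them by one and apply the induction hypothesis. Then apply
the same modal rule, followed by $(L\wedge)$ and $(R\vee)$.
\end{proof}

Thus $L$ has localization. If $G$ is rank-bounded by $b$, the maps
$A^\pm=A^\pm_{2b(A)+1}$ give uniform localization. This proves that (b) implies
(c), in both (I) and (II).

\subsection{From Localization to Calculi}

Assume that $L$ is generated over $\B$ by a finite set $\mathcal A$ of axioms
and has localization. Put
\[
\st{A}{D}{s}=A\wedge(\bot\to D*s).
\]
This formula is $\B$-equivalent to $A$. The component $D$ keeps a supply of
atoms available, and $s$ serves as a stack. We write $\mu\leadsto\nu$ for the
pair of one-premise rules that, read upwards, replace $\mu$ by $\nu$ on the
left or on the right. Let $G$ consist of $\B$ and the following, where
$p,q,r,s,x,y$ are atoms.
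\begin{enumerate}
\item $p\leadsto\st pp1$ and $\st prs\leadsto p$.
\item $\st pr\sigma\leadsto\st pr\tau$, for $(\sigma,\tau)$ among
\begin{gather*}
(s,\ s*r),\qquad(s,\ s*c),\qquad((s*x)*y,\ s*(x\circ y)),\\
(s*(x\circ y),\ s*x),\qquad(s*(x\circ y),\ s*y),
\end{gather*}
where $c$ is a constant and $\circ$ a binary connective. Over $\mathcal L_\Box$
we also take $(s*x,\ s*\Box x)$ and $(s*\Box x,\ s*x)$.
\item $\st{p\wedge q}rs\leadsto\st prs\wedge\st qrs$ and, if $(K)$ is in $\B$,
$\st{\Box p}rs\leadsto\Box\st prs$.
\item The two rules below. In the multi-conclusion case, each premise that
lacks a succedent context receives its own.
\[
\frac{\tP\To\st{p\to q}rs\qquad\tG,q\To\tD}{\tP,\tG,\st pr{s*q}\To\tD}
\qquad
\frac{\tP\To\st{q\to p}rs\qquad\tG\To\st qrs}{\tP,\tG\To\st pr{s*q}}
\]
\item The axioms $\To\st\alpha rs$ for $\alpha\in\mathcal A$ (with $r,s$ not in
$\alpha$), and the empty sequent if it is valid in $L$.
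\end{enumerate}
This is a $\B$-calculus, and it proves only valid sequents.

If $\V(C)\subseteq\V(D)$, the rules in 2 rewrite $\st ADs$ into $\st AD{s*C}$.
This is seen by induction on $C$. For an atom, push $D$ on the stack and pass
to subformulas until the atom is reached. A constant is pushed directly. For a
compound formula, push its components and combine them.

\begin{lem}\label{theorems}
If $\theta\in L$ and $\V(\theta)\subseteq\V(D)$, then
$G\vdash\ \To\st\theta Ds$ for every formula $s$.
\end{lem}
\begin{proof}
Take a Hilbert derivation of $\theta$ from substitution instances of
$\mathcal A$, and replace all atoms outside $\V(D)$ by $1$. We use induction on
this derivation. Axioms are covered by 5. Adjunction and necessitation are
covered by 3, together with $(R\wedge)$ and $(K)$. If $\theta$ is inferred from
$\chi$ and $\chi\to\theta$, rewrite $\st\theta Ds$ into $\st\theta D{s*\chi}$
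and apply the second rule in 4.
\end{proof}

Let $A^-$ be as in Definition \ref{loc}. Reading upwards, rewrite an occurrence
of $A$ on the left into $\st AA1$ and then into $\st AA{1*A^-}$. Apply the
first rule in 4, giving its left premise empty contexts. That premise is
$\To\st{A\to A^-}A1$, which is provable by Lemma \ref{theorems}. We have
derived $\Gamma,A\To\Delta$ from $\Gamma,A^-\To\Delta$. In the same way, the
second rule in 4 and the second rewriting in 1 derive $\Gamma\To A,\Delta$ from
$\Gamma\To A^+,\Delta$. These derivations can be chosen to depend only on $A$
and $A^\pm$, and no formula of $\Gamma,\Delta$ is main in them.

Given a non-empty valid sequent, apply this to each of its formulas, and finish
with a $\B$-proof of the localization. Hence $G$ is a calculus for $L$. In a
$\B$-proof, the rank of a formula is at most its length. So the rank of an
occurrence $A$ in the whole proof is bounded in terms of $A$ and $A^\pm$. If
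the localization is uniform, the bound depends on $A$ alone. This proves that
(c) implies (a), in both (I) and (II).

\subsection{Uniform Interpolation}

Suppose $L$ has uniform localization. Let $\exists_\B$ and $\forall_\B$ denote
the uniform interpolants of Theorem \ref{base}, and define
\[
\exists pA=\exists_\B p\,A^-,\qquad\qquad\forall pA=\forall_\B p\,A^+ .
\]
The condition on atoms holds. The sequent $A\To\exists pA$ is valid because
$A\To A^-$ is. Let $L\vdash A\To C$, where $C$ is $p$-free. Then
$\B\vdash A^-\To C^+$, and $C^+$ is $p$-free, so
$\B\vdash\exists_\B p\,A^-\To C^+$. Since $L\vdash C^+\To C$, we get
$L\vdash\exists pA\To C$. The argument for $\forall pA$ is symmetric. This
proves (III) and completes the proof of Theorem \ref{main}.\qed

\section{Proofs of the Applications}\label{sec:app}

\subsection{Local Tabularity}

Fix a finite tuple $\vec p$ of atoms. Let $\mathcal J_0=\{\bot,\top\}$. Let
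$\mathcal J_{m+1}$ be the closure under $\wedge,\vee,\neg$ of $\mathcal J_m$,
the atoms $\vec p$, and the implications between members of $\mathcal J_m$. We
identify $\IPC$-equivalent formulas. Each $\mathcal J_m$ is then finite: by
Glivenko's theorem there are finitely many negated formulas over $\vec p$, so
$\mathcal J_{m+1}$ lies in a finitely generated distributive lattice.

\begin{lem}\label{maehara}
Let $\mathbf{FL_e}\vdash\Gamma,\Sigma\To\Delta$. Suppose that one of the two
parts $\Gamma$ and $(\Sigma,\Delta)$ contains no atoms outside $\vec p$, and
the other contains at most $m$ occurrences of atoms from $\vec p$. Then
$\Gamma\To J$ and $J,\Sigma\To\Delta$ are valid in $\IPC$ for some
$J\in\mathcal J_m$.
\end{lem}
\begin{proof}
Apply Maehara's method \cite{Maehara} to a proof with atomic identity axioms,
keeping active formulas in the part of their main formula. An axiom has the
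interpolant $\top$ or $\bot$, unless it is an identity shared by the two parts.
In that case the interpolant is an atom of $\vec p$, and $m\ge1$. One-premise
rules keep the interpolant, while $(R\wedge)$ and $(L\vee)$ combine two
interpolants by $\wedge$ or $\vee$.

For $(R*)$ and $(L{\to})$, the interpolant is $J_1\wedge J_2$, or $J_1\to J_2$
when the main formula lies in $\Gamma$; in the latter case the parts exchange
roles in the left premise. These rules divide the counted occurrences between
the premises, so $J_i\in\mathcal J_{m_i}$ with $m_1+m_2\le m$. If both $m_i$
are positive, then $J_1,J_2\in\mathcal J_{m-1}$. If one is zero, then
$J_1\to J_2$ is equivalent to $\top$, $J_2$ or $\neg J_1$. In all cases the
interpolant is in $\mathcal J_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tabular}]
Let $L$ be superintuitionistic. Take fresh atoms $\vec q$, put
$X=\bigwedge_i(p_i\leftrightarrow q_i)$, and let $m$ be the number of
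occurrences of atoms from $\vec p$ in $X^-$. For every formula $A(\vec p)$, the
sequent $A(\vec p),X\To A(\vec q)$ is valid. Hence
\[
\mathbf{FL_e}\vdash A(\vec p)^-,\ X^-\To A(\vec q)^+ .
\]
Lemma \ref{maehara} gives $J\in\mathcal J_m$ such that $A(\vec p)\To J$ and
$J,X\To A(\vec q)$ are valid in $L$. Substituting $\vec p$ for $\vec q$ shows
that $A(\vec p)$ is equivalent to $J$. As $m$ does not depend on $A$, the logic
is locally tabular.

For $L\supseteq\mathsf{S4}$, use $X=\bigwedge_i\Box(p_i\leftrightarrow q_i)$,
and let $d$ be the modal depth of $X^-$. The localized sequent is valid in the
classical logic $\mathsf{KD}$. Apply Maehara's method in the usual cut-free
calculus for $\mathsf{KD}$, with $A(\vec p)^-$ as the first part. By induction
on the proof, if the atoms $\vec p$ occur in the second part under at most $d$
boxes, there is an interpolant over $\vec p$ of modal depth at most $d$.
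Indeed, if they do not occur there at all, the interpolant has no atoms and is
$\mathsf{KD}$-equivalent to $\top$ or $\bot$. Otherwise, a propositional rule
forms a Boolean combination of interpolants, and a modal rule prefixes $\Box$
or $\neg\Box\neg$ to an interpolant for the bound $d-1$. As before,
$A(\vec p)$ is equivalent to its interpolant, and there are only finitely many
of these up to equivalence.
\end{proof}

\subsection{Existence of Calculi}

\begin{lem}\label{five}
The logics $\LC$, $\BD$, $\GSc$ and $\Sm$ have uniform localization over
$\mathbf{FL_e}$.
\end{lem}
\begin{proof}
The calculus $\mathbf{FL_{ew}}$ is terminating \cite[Theorem 3.11]{UIP}, so its
logic has uniform localization over $\mathbf{FL_e}$. Since localizations
compose, it suffices to reach sequents provable in $\mathbf{FL_{ew}}$. We may
treat an empty succedent as $\bot$, because $\bot^+$ is a refutable formula
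without atoms and is thus equivalent to $\bot$ in $\mathbf{FL_{ew}}$.

A \emph{model} is a valuation into $[0,1]$ for $\LC$, and a model on an
appropriate fork for the other logics. A formula is \emph{true} if it has the
value $1$, or is forced at the root. A sequent is valid iff it preserves truth
in all models. Over a finite set $V$ of atoms, the models will fall into
finitely many \emph{types}, which determine the true formulas over $V$. To each
type $M$ we will assign a multiset $\Phi_M$ of true formulas and a formula
$\gamma_M$ that is not true, all over $V$. Put
\[
A^-=\bigvee_{M\models A}\bigast\Phi_M,\qquad\qquad
A^+=\bigwedge_{M\not\models A}\big(\bigast\Phi_M\to\gamma_M\big),
\]
where $M$ ranges over the types on $\V(A)$. Then $A\To A^-$ and $A^+\To A$ are
valid.

Let $A_1,\dots,A_n\To A_0$ be valid, and put $V_i=\V(A_i)$. Take types $M_i$ on
$V_i$ with $M_0\not\models A_0$ and $M_i\models A_i$ for $i\ge1$. By
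$(L\vee)$, $(L*)$, $(R\wedge)$ and $(R{\to})$, it suffices to show
\[
\mathbf{FL_{ew}}\vdash\Phi_{M_0},\dots,\Phi_{M_n}\To\gamma_{M_0}.\tag{$\dagger$}
\]
We assume that $(\dagger)$ fails and construct a countermodel to
$A_1,\dots,A_n\To A_0$.

\medskip\noindent\emph{The logic $\LC$.}
A type is the ordering of the values of $V\cup\{\bot,\top\}$. For $x,y$ in this
set, $\Phi_M$ contains two copies of $x\to y$ if $M(x)\le M(y)$, and also
$(y\to x)\to y$ if $M(x)<M(y)$. Let $\gamma_M$ be a member of $V\cup\{\bot\}$
with the largest value below $1$.

Draw an edge from $x$ to $y$ whenever $M_i(x)\le M_i(y)$ for some $i$, and call
it \emph{strict} if $M_i(x)<M_i(y)$ for some $i$. Let $U$ be the set of
vertices reachable from $\top$ or from a cycle containing a strict edge. Every
member of $U$ is derivable from the antecedent of $(\dagger)$. From $\top$ we
just follow a simple path. For a strict edge $(x,y)$ on a cycle, a simple path
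from $y$ to $x$ yields $y\to x$ and hence $y$; we then follow a simple path
from $y$. No edge is used more than twice. Therefore $\gamma_{M_0}\notin U$,
and so $\bot\notin U$.

For $x\notin U$, let $k(x)$ be the largest number of strict edges on a walk
ending in $x$; this is finite. Put $u(x)=k(x)/(k(x)+1)$, and put $u=1$ on $U$.
We have $k(\bot)=0$, since $\bot$ has an edge to every vertex and lies on no
cycle with a strict edge. On $V_i\cup\{\bot,\top\}$, the ordering given by $u$
arises from $M_i$ by sending a final segment to $1$. This is a homomorphism of
G\"odel chains, so $u(A_i)=1$ for $i\ge1$. Since $u(\gamma_{M_0})<1$, the type
of $u$ on $V_0$ is $M_0$, and $u(A_0)<1$.

\medskip\noindent\emph{The logics of forks.}
A type $M$ consists of the valuation at the root and the set $\Lambda$ of
classical valuations at the leaves. Put $\delta(x)=x\vee\neg x$, and call an
atom $x$ \emph{open} if $\delta(x)$ is not true. A non-open atom has the same
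value at all points. For a classical valuation $w$, let $\hat w$ be the fusion
of the literals true under $w$. Let $\Phi_M$ consist of
\begin{enumerate}
\item[(1)] $\delta(x)$, for each non-open $x$;
\item[(2)] $\neg\neg\bigvee_{w\in\Lambda}\hat w$;
\item[(3)] $\delta(x)\to\delta(y)$, for all open $x,y$;
\item[(4)] $\neg\hat w\to\delta(y)$, for all $w\in\Lambda$ and all open $y$.
\end{enumerate}
The formulas (3) and (4) are true because their antecedents fail at the root
and their consequents hold at the leaves. Let $\gamma_M$ be $\delta(z)$ for
some open $z$, or $\bot$ if no atom is open.

Write $\Lambda_i$ for the leaves of $M_i$. Let $W$ be the set of classical
valuations on $\bigcup_iV_i$ whose restriction to each $V_i$ lies in
$\Lambda_i$. If $w\in\Lambda_i$ is not the restriction of a member of $W$, then
$\neg\hat w$ is derivable using each formula (2) once. To see this, remove the
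double negations under an empty succedent and split all the disjunctions; each
branch then contains two opposite literals. Likewise, if $W$ is empty, then
$\bot$ is derivable. So we may fix $w_0\in W$. By persistence, $w_0$ makes
$A_1,\dots,A_n$ true. If $M_0$ has no open atom, then $w_0$ refutes $A_0$ and
we are done. Otherwise, let $\gamma_{M_0}=\delta(z)$.

Join two atoms if they are open in the same $M_i$, and let $O$ be the connected
component of $z$. For $y\in O$, the formulas (3) along a simple path derive
$\delta(z)$ from $\delta(y)$. As $(\dagger)$ fails, no $\delta(y)$ with
$y\in O$ is derivable from (1), (2) and (4). Let $N$ be the set of those $i$
for which $V_i$ meets $O$. For $i\in N$ it follows that $V_i\cap O$ is exactly
the set of open atoms of $M_i$, by (1), and that $W|_{V_i}=\Lambda_i$, by (4).

Let $W'$ consist of the valuations that agree with a member of $W$ on $O$ and
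with $w_0$ elsewhere. Form the fork with leaves $W'$, whose root forces the
atoms outside $O$ that are true under $w_0$. For $i\in N$, its type on $V_i$ is
$M_i$. For $i\notin N$, all its points agree on $V_i$ with the leaf
$w_0|_{V_i}$ of $M_i$. Since $0\in N$, this fork is a countermodel. This
settles $\BD$.

For $\Sm$, all $\Lambda_i$ are singletons, and hence so is $W'$. For $\GSc$,
keep just two leaves: $w_0$, and the valuation obtained from $w_0$ by flipping
every atom that is not constant on $W'$. Since $|\Lambda_i|\le2$, these two
leaves still restrict to $\Lambda_i$ for each $i\in N$.
\end{proof}

\begin{lem}\label{cpc}
$\CPC$ has a terminating single-conclusion semi-analytic calculus.
\end{lem}
\begin{proof}
Take the axioms of $\mathbf{FL_e}$, weakening and $(L{\to})$. Add the following
left rules, where $\circ\in\{\wedge,*\}$. The active formulas are listed after
the colon, a bar separates premises, and all premises of a rule share their
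context.
\[
\begin{array}{ll}
p\circ q:\ p,q & p\vee q:\ p\mid q\\
(p\circ q)\to r:\ p\to r\mid q\to r\qquad & p\to(q\circ r):\ p\to q,\ p\to r\\
(p\vee q)\to r:\ p\to r,\ q\to r & p\to(q\vee r):\ p\to q\mid p\to r\\
(p\to q)\to r:\ r\mid p,\ q\to r & p\to(q\to r):\ p\to r\mid q\to r
\end{array}
\]
On the right, add $(R{\to})$, the additive rule for $\circ$, and the rule that
infers $\tG\To p\vee q$ from $\tG,p\to q\To q$. All the added rules are
classically sound and invertible. Weigh a formula by its length, counting
$\vee$ twice. Active formulas are always lighter than main formulas, so the
multiset ordering on weights witnesses termination.

By invertibility, it remains to prove the valid sequents to which no added rule
applies. Call atoms and constants \emph{letters}. In such a sequent the
antecedent consists of letters and implications between letters, and the
succedent is a letter or empty. Let $U$ be the set of letters reachable along
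these implications from $1$, $\top$ and the letters that are members of the
antecedent. If $U$ contains $0$, $\bot$ or the succedent, a simple path gives a
proof by $(L{\to})$ and weakening. Otherwise, making exactly the atoms in $U$
true refutes the sequent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}(i) and (ii)]
A logic with a semi-analytic calculus has CIP \cite{Craig}, so it is one of the
seven. By Theorems \ref{main} and \ref{tabular}, $\IPC$ and $\KC$ have no
rank-bounded semi-analytic calculus. The other five have one, by Theorem
\ref{main} and Lemmas \ref{five}, \ref{cpc} and \ref{termination}. This proves
(ii).

The calculus $\mathbf{FL_{ewc}}$ for $\IPC$ is semi-analytic. For $\KC$, put
\[
Y_A=\bigast_{p\in\V(A)}(\neg p\vee\neg\neg p),\qquad
A^-=A*Y_A,\qquad A^+=Y_A\to A .
\]
These maps send $\KC$-valid sequents to $\IPC$-valid ones. Indeed, if the root
of a finite Kripke model forces $\neg p\vee\neg\neg p$ for all relevant atoms,
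then its maximal points agree on them. Identifying those points gives a model
on a $\KC$-frame that forces the same formulas. By Theorem \ref{main}(II),
$\IPC$ has localization over $\mathbf{FL_e}$. By composition so does $\KC$, and
Theorem \ref{main}(II) gives it a semi-analytic calculus.
\end{proof}

\begin{rem}\label{contraction}
Context sharing can be simulated by contraction, so it is natural to ask what
happens if contractions do not increase the rank. Section \ref{sec:main} then
works with $\mathbf{FL_{ewc}}$ as the base. In Lemma \ref{translation}, a
contraction is translated by a contraction, and Pitts' theorem \cite{Pitts}
replaces Theorem \ref{base}. The proof above shows that all seven logics have
uniform localization over $\mathbf{FL_{ewc}}$. Hence \emph{a
superintuitionistic logic has UIP iff it has a single-conclusion semi-analytic
calculus that is rank-bounded when contractions are not counted}.
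\end{rem}

\subsection{Non-existence of Terminating Calculi}

We prove the remaining half of Theorem \ref{classification}(iii). Suppose that
$G$ is a terminating single-conclusion semi-analytic calculus for a logic $L$
with $\IPC\subseteq L\subseteq\Sm$. The idea is that the sequent
\[
(p\to q)\to r,\quad r\to p,\quad p\to m,\quad m\to q\ \To\ m
\]
uses the implication $p\to m$ twice. We will express its antecedent by formulas
that are too low in the termination order to be duplicated.

Valuations take values in $\{0,\frac12,1\}$, and \emph{true} means having the
value $1$. A valuation \emph{refutes} $S$ if $I(S)$ is not true. No provable
sequent is refuted. Consider a rule instance, and a valuation $v$ under which
its main formula is true (for a left rule) or not true (for a right rule). By
Lemma \ref{body}(ii), either $v(Q)<1$, or the rule is a left rule and $v(P)=1$.
So there is a side premise whose active part is refuted by $v$, or a carrying
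premise whose active formulas are all true. We say that $v$ \emph{selects} such
a premise.

\medskip\noindent\emph{Step 1: minimal formulas.}
A formula has \emph{order} $0$ if it contains no implication, order $2$ if some
implication occurs inside the antecedent of another, and order $1$ otherwise.
Substitution does not lower the order. For $k=1,2$, Lemma \ref{termination}
gives a left formula of order at least $k$ whose left descendants all have
order below $k$. Replace each occurrence of an atom or constant in it by a
fresh atom. The original is an instance of the result, so the result has the
same property. Call it $E$ for $k=1$ and $H$ for $k=2$.

Consider a formula without constants in which no atom is repeated. By assigning
$\top$ or $\bot$ to the other atoms, we can make it $\IPC$-equivalent to one of
its atoms, and hence also to $\top$ or to $\bot$. We can likewise make it
equivalent to any subformula that does not lie in the antecedent of an
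implication. Both facts follow by induction, using
$\top\wedge A\equiv\top*A\equiv\bot\vee A\equiv\top\to A\equiv A$. Applying
them to an outermost implication reduces $E$ to the form $x\to y$. Applying
them to an outermost implication whose antecedent contains an implication
reduces $H$ to the form $(x\to y)\to z$.

Rename the atoms so that $H$ reduces to $(p\to q)\to r$, and take copies
$E_1,E_2,E_3$ of $E$ that reduce to $r\to p$, $\ p\to m$, $\ m\to q$. The other
atoms of these four formulas, the \emph{parameters}, are chosen pairwise
distinct. Let $\Theta_0$ contain $c$ for each parameter $c$ assigned $\top$,
and $\neg c$ for each one assigned $\bot$. Then
\[
S_0=(H,E_1,E_2,E_3,\Theta_0\To m)
\]
is valid in $\IPC$, and hence provable in $G$.

From now on, every valuation gives the parameters their assigned values, and is
written as the tuple of values of $(p,q,r,m)$. Put $\mathbf0=(0,0,0,0)$ and
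$\mathbf1=(1,1,1,1)$. A formula is \emph{trivial} if it is true under all these
valuations. We need two facts.
\begin{enumerate}
\item[(F1)] A formula of order $0$ that is true under $\mathbf0$ is trivial.
\item[(F2)] A formula of order at most $1$ that is true under
$(\frac12,0,0,0)$ is true under $\mathbf0$.
\end{enumerate}
The first is monotonicity. For the second, a formula of order $0$ is true under
one of the two valuations iff it is true under the other. The claim follows by
induction, since all antecedents of implications have order $0$.

\medskip\noindent\emph{Step 2: $E$ has a right descendant.}
Suppose not, and let $u=(1,0,0,0)$. Consider the sequents $E_2,\Sigma\To\Delta$
such that $u$ refutes $\Sigma\To\Delta$ and no formula of $\Sigma,\Delta$
contains both $p$ and $m$. One of them, $E_2,\Theta_0,p\To m$, is provable.
Choose one with a proof of least depth.

It is not an instance of a focused axiom. If $E_2$ were in the context, then
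$\Sigma\To\Delta$ would be provable. If $E_2$ were main, it would be the only
main formula, because main formulas have the same atoms. Then $E_2\To$ would be
valid, although $E_2$ is true under $\mathbf0$.

If the main formula of the last rule is not $E_2$, then $u$ selects a premise.
This premise either has the same form or is refuted by $u$. If the main formula
is $E_2$, then $\mathbf0$ selects a premise. Its active formulas are all on the
left, have order $0$, and are true under $\mathbf0$. They are trivial by (F1),
so $u$ refutes the premise. Every case is contradictory.

\medskip\noindent\emph{Step 3: an invariant.}
Call a signed formula \emph{tame} if each left formula among itself and its
descendants is trivial whenever it is true under $\mathbf0$. Descendants of
tame formulas are tame. The descendants of the $E_i$ are tame by (F1), and the
members of $\Theta_0$ are tame because they contain only parameters. The right
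formula $m$ is tame too. Indeed, let $A(m)$ be a left descendant of it, and let
$C$ be a right descendant of $E$. Then $A(C)$ is a left descendant of $E$, so
$A$ has order $0$.

Let $\mathcal S$ be the class of sequents $\Gamma,\Theta\To C$ such that
\begin{enumerate}
\item[(S1)] $\Gamma$ is a submultiset of $\{H,E_1,E_2,E_3\}$;
\item[(S2)] the members of $\Theta$ are trivial and tame, and $C$ is tame and
false under $\mathbf0$;
\item[(S3)] $r$ does not occur in $\Theta,C$, and if $E_2,E_3\in\Gamma$, then
neither do $p$ and $q$.
\end{enumerate}
Since $S_0\in\mathcal S$, we may choose a member of $\mathcal S$ with a proof
of least depth. Its antecedent is true under $\mathbf1$, and $C$ is false under
$\mathbf0$. So the only focused axiom of which it could be an instance is
identity. The only possible antecedent formula that is false under $\mathbf0$
is $H$, and $H\ne C$ by (S3). Hence the proof ends with a semi-analytic rule.
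In each case below we find a premise that is refuted or belongs to
$\mathcal S$, which is a contradiction.

\smallskip
\emph{Case 1: the main formula is $E_2$, $E_3$, $C$, or a member of $\Theta$.}
Then $\mathbf0$ selects a premise. Its active formulas are tame. Those on the
left are true under $\mathbf0$, and hence trivial. If its succedent is empty,
$\mathbf1$ refutes it. Otherwise its succedent is false under $\mathbf0$, and
the premise belongs to $\mathcal S$. Condition (S3) is preserved because active
formulas have no new atoms, $r$ does not occur in $E_2,E_3$, and a premise of a
rule applied to $E_2$ or $E_3$ does not have both in its context.

\smallskip
In the remaining cases the main formula is $H$ or $E_1$. Note that the active
formulas then do not contain $m$.

\smallskip
\emph{Case 2: the context of some side group contains both $E_2$ and $E_3$.}
Let $\mathbf1$ select a premise. If it is a side premise, $\mathbf1$ refutes
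it. If it is a carrying premise, its context contains neither $E_2$ nor $E_3$.
By (S3), $C$ contains none of $p,q,r$. So $(1,1,1,0)$ refutes the premise.

\smallskip
\emph{Case 3: no side group has both $E_2$ and $E_3$ in its context.}
Both $H$ and $E_1$ are true under $a=(\frac12,0,0,0)$, so $a$ selects a
premise. A selected side premise is refuted by $a$ if its context lacks $E_2$,
and by $(\frac12,0,0,\frac12)$ if it lacks $E_3$.

Suppose a carrying premise is selected. Its active formulas have order at most
$1$, so they are true under $\mathbf0$ by (F2). If the main formula is $H$,
then $\mathbf0$ refutes the premise. If it is $E_1$, the active formulas have
order $0$ and are trivial by (F1). Then $(0,0,1,0)$ refutes the premise,
because it makes $H,E_2,E_3$ true and $r$ does not occur in $C$.

\smallskip
Thus $G$ does not exist. Together with Lemma \ref{cpc}, this completes the
proof of Theorem \ref{classification}.\qed

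\section{Conclusion and Future Work}

For finitely axiomatizable logics, localization is exactly what a semi-analytic
calculus provides, and uniform localization is exactly what a rank-bounded one
provides. Uniform interpolation follows from the latter, and analytic cuts do
not enlarge either class of logics. The superintuitionistic case shows that
semi-analytic, rank-bounded and terminating calculi define three different
classes.

We have determined which logics have a \emph{terminating} semi-analytic
calculus only in the superintuitionistic case, and we do not know a general
proof-independent criterion. The example of $\LC$ shows that it would have to
be finer than uniform localization. The calculi constructed in Section
\ref{sec:main} establish existence but are not designed for proof search. It
would also be interesting to know which locally tabular extensions of
$\mathsf{S4}$ have uniform localization, and whether a polarity-preserving form
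of localization plays the same role for uniform Lyndon interpolation.

\end{document}
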